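\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\spn}{span}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PD}{\mathit{PD}}
\newcommand{\Vpd}{V_{\mathit{pd}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Conditional independence and rational estimators]{Gaussian conditional independence models with rational maximum likelihood estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

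\begin{abstract}
Any list of conditional independence statements defines a model of multivariate normal distributions. When the list comes from an acyclic digraph, the model is smooth and its maximum likelihood estimator is a rational function of the sample covariance matrix. We prove the converse, for any number of variables and with no assumption on the list: a Gaussian conditional independence model with rational maximum likelihood estimator is the model of an acyclic digraph. The same holds for models defined by the vanishing of arbitrary minors of the covariance matrix. The digraph is recovered from the degenerate critical points of the likelihood function.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Graphical models owe much of their success to the ease with which they are fitted \cite{lauritzen}. Yet graphs describe very few of the patterns of conditional independence (CI) that random variables can exhibit \cite{studeny}. Drton and Xiao \cite{dx} asked how many well-behaved Gaussian models are gained by admitting all such patterns. They took smoothness as their criterion and determined the smooth models on four variables, many of which are not graphical. This paper considers a stronger criterion, the existence of a rational formula for the maximum likelihood estimator (MLE), and settles the question for all numbers of variables.

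Let $X=(X_1,\dots,X_m)$ be a centered Gaussian vector whose covariance matrix $\Sigma$ lies in the cone $\PD_m$ of positive definite matrices. As in \cite{dx,lm}, a \emph{couple} $ij|C$ consists of two distinct indices in $[m]=\{1,\dots,m\}$ and a set $C$ of further indices, and juxtaposition denotes union. The couple stands for the conditional independence of $X_i$ and $X_j$ given $X_C$, which holds exactly when $\det\Sigma_{iC,jC}=0$. A \emph{relation} $\cL$ is any set of couples. Its model is
\[
\Vpd(\cL)=\{\Sigma\in\PD_m : \det\Sigma_{iC,jC}=0\text{ for all } ij|C\in\cL\}.
\]
We write $\cM(\cL)$ for the set of concentration matrices $K=\Sigma^{-1}$ of the model. The letters $K$ and $\Sigma$ always denote mutually inverse matrices.

For symmetric matrices $S,K$ and vectors $a,b$ put
\[
\langle K,S\rangle=\tr(KS),\qquad S(a,b)=a^TSb,\qquad a\odot b=ab^T+ba^T .
\]
For $P\subseteq[m]$, let $S_P$ be the principal submatrix and $\RR^P\subseteq\RR^m$ the span of the unit vectors $e_p$, $p\in P$. Given a sample covariance matrix $S$, maximum likelihood estimation amounts to minimizing
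\[
\ell_S(K)=\langle K,S\rangle-\log\det K .
\]

\begin{definition}
The model $\Vpd(\cL)$ has \emph{rational MLE} if there is a rational map $\kappa$ such that $\kappa(S)$ minimizes $\ell_S$ over $\cM(\cL)$ for all $S$ in a dense subset of $\PD_m$. Its \emph{ML degree} is the number of complex critical points of $\ell_S$, for generic $S$, on the smooth locus of the Zariski closure of $\cM(\cL)$.
\end{definition}

The standard examples are the models of acyclic digraphs, or Bayesian networks. If $\pa(v)$ is the set of parents of $v$, such a model consists of the matrices
\[
K=\sum_{v} \frac{u_vu_v^T}{\omega_v},\qquad u_v=e_v-\theta_v,\quad \theta_v\in\RR^{\pa(v)},\quad \omega_v>0 .
\]
It is the CI model of the couples $vj|\pa(v)$, where $j\notin\pa(v)$ precedes $v$ in a topological order. In these coordinates
\begin{equation}
\label{eq:dag}
\ell_S(K)=\sum_v\Big(\log\omega_v+\frac{S(u_v,u_v)}{\omega_v}\Big).
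\end{equation}
Hence the model is smooth, has ML degree one, and is fitted by least squares.

\begin{question}
Which relations $\cL$ define a model with rational MLE?
\end{question}

Our main result says that there are no further examples.

\begin{theorem}
\label{thm:main}
For every $m$ and every relation $\cL$ on $[m]$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Vpd(\cL)$ has rational MLE.
\item[(ii)] $\Vpd(\cL)$ is a smooth manifold near the identity matrix $I$ and has ML degree one.
\item[(iii)] $\Vpd(\cL)$ is the model of an acyclic digraph on $[m]$.
\end{enumerate}
\end{theorem}

Special cases are known for relations that are given by a graph from the start. An undirected graphical model has ML degree one if and only if the graph is chordal. This was stated by Sturmfels and Uhler \cite{su}, and the proof was completed by Am\'endola, Dinu, Micha{\l}ek and Vodi\v{c}ka \cite{admv}. We use their result. Drton and Richardson \cite{dr} settled the case of covariance graphs. Closest in spirit is the theorem of Mat\'u\v{s} \cite{matus} that a log-convex CI model is an undirected graphical model. Theorem~\ref{thm:main} is a counterpart for directed graphs.

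Discrete models with rational MLE were classified in \cite{huh,dms}. Am\'endola et al.\ \cite{agkms} translated the Gaussian problem into a partial differential equation and left the description of its solutions open. Theorem~\ref{thm:main} solves the classification problem within the class of CI models. In other respects this class is intractable. Its implications have no finite axiomatization \cite{sullivant}, and deciding them is as hard as the existential theory of the reals \cite{boege}.

Section~\ref{sec:local} reduces the theorem to a statement near the identity matrix. Section~\ref{sec:techniques} derives geometric consequences of rationality. In Section~\ref{sec:degenerate} we let $S$ leave the positive definite cone and study the degenerate critical points of $\ell_S$. Those we consider lie over hypersurfaces $\det S_P=0$, and the sets $P$ become parent sets in Section~\ref{sec:digraph}. Section~\ref{sec:conclusion} discusses the result.

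\section{Conditional independence models near the identity}
\label{sec:local}

\subsection{Simple relations}

We say that a scalar or vector valued function $h$ on an open set is \emph{rational of degree at most $\delta$} if $\psi h=\phi$ for polynomials $\phi$ and $\psi\neq0$ of degree at most $\delta$. The following fact is used throughout.

\begin{lemma}
\label{lem:limit}
Rationality of degree at most $\delta$ is preserved under pointwise limits. For continuous functions it is also preserved under restriction to affine subspaces.
\end{lemma}

\begin{proof}
Normalize the pairs $(\phi,\psi)$ and pass to a convergent subsequence. The limit pair is non-zero and satisfies $\psi h=\phi$, so $\psi\ne0$. For the second claim, approximate the subspace by translates on which $\psi$ does not vanish identically.
\end{proof}

A pair $ij$ is an \emph{edge} of $\cL$, and $i,j$ are \emph{neighbors}, if $\cL$ contains no couple $ij|C$. If $ij$ is an edge, the model contains every positive definite matrix that is diagonal apart from the entry $ij$.

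Call $\cL$ \emph{simple} if it has at most one couple for each pair. At $I$, the differential of $\det\Sigma_{iC,jC}$ is $\pm d\sigma_{ij}$. So the model of a simple relation is an analytic manifold near $I$. Its tangent space at $I$ consists of the matrices supported on the diagonal and the edges.

\begin{proposition}
\label{prop:simple}
Suppose $\Vpd(\cL)$ has rational MLE. Then the MLE is unique for every $S\in\PD_m$ and is continuous in $S$. If $\cL'\subseteq\cL$ is simple and has the same edges as $\cL$, then $\Vpd(\cL)=\Vpd(\cL')$ near $I$.
\end{proposition}

\begin{proof}
For $S\in\PD_m$ the minimum $\Lambda(S)$ of $\ell_S$ over $\cM(\cL)$ is attained. The function $\Lambda$ is concave, and every minimizer is a supergradient. As the model is a cone, minimizers satisfy $\langle K,S\rangle=m$. So $e^{m-\Lambda}=\det\kappa$ on a dense set, and $e^{-\Lambda}$ is continuous and rational. By Lemma~\ref{lem:limit} it is smooth on every line. A concave function with partial derivatives everywhere is continuously differentiable \cite[\S25]{rockafellar}. This proves the first claim. Write $\Psi(S)$ for the estimate of $\Sigma$.

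We next show that if $\Psi(\Sigma+N)=\Sigma$, then
\begin{equation}
\label{eq:ray}
\Psi(\Sigma+tN)=\Sigma\quad\text{for all $t\ge0$ with }\Sigma+tN\in\PD_m .
\end{equation}
The argument is the classical one for Chebyshev sets \cite{vlasov}. Since $\ell_S$ is affine in $S$, the map $\Psi$ is constant on the segment from $S$ to $\Psi(S)$. So if \eqref{eq:ray} fails, there is a last point $S_0\ne\Sigma$ on the ray with $\Psi(S_0)=\Sigma$, and $S_0\in\PD_m$. For small $\varepsilon>0$, the map $S\mapsto S_0+\varepsilon(S_0-\Psi(S))$ sends a closed ball around $S_0$ into itself and has a fixed point $S$. Then $S_0$ lies between $S$ and $\Psi(S)$, so $\Psi(S)=\Sigma$. But $S=S_0+\varepsilon(S_0-\Sigma)$ lies beyond $S_0$, a contradiction.

Now suppose that $S_n\to I$ with $S_n\in\Vpd(\cL')\setminus\Vpd(\cL)$. Both $S_n$ and $\Psi(S_n)$ tend to $I$ in the manifold $\Vpd(\cL')$. Along a subsequence, their normalized differences converge to a unit tangent vector $N$. By \eqref{eq:ray} and continuity, $\Psi(I+N/2)=I$. But diagonal and edge entries can be varied one at a time within $\cM(\cL)$, so optimality forces $N$ to vanish at these entries. Thus $N=0$, a contradiction.
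\end{proof}

\subsection{A local version of the main theorem}

From now on $S$ may be any real symmetric matrix. For a connected analytic submanifold $Z\subseteq\PD_m$, let
\[
\cX(Z)=\{(K,S) : K\in Z,\ S-\Sigma\perp T_KZ\},\qquad \pi(K,S)=S .
\]
These are the pairs for which $K$ is a critical point of $\ell_S$ on $Z$. They form a connected analytic manifold of dimension $m(m+1)/2$.

At a point of $\cX(Z)$, let $Q$ be the quadratic term of $\ell_S|_Z$, a form on $T_KZ$. The kernel of $d\pi$ is $\ker Q\times\{0\}$, and its image is $(\ker Q)^\perp$. For $S=\Sigma$ the form $Q$ is positive definite. So for $S$ near $\Sigma$ there is a unique critical point near $K$.

\begin{definition}
The manifold $Z$ is \emph{ML-rational} of degree at most $\delta$ if $\psi(S)K=\phi(S)$ on $\cX(Z)$, for polynomials $\phi$ and $\psi\ne0$ of degree at most $\delta$.
\end{definition}

By the identity theorem, it suffices to check this equation near one point $(K,\Sigma)$.

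\begin{theorem}
\label{thm:local}
Let $\cL$ be simple, and suppose that a neighborhood of $I$ in $\cM(\cL)$ is ML-rational. Then $\cM(\cL)$ agrees near $I$ with the model of an acyclic digraph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:local}]
We have seen that (iii) implies (i) and (ii). Let $\cL'$ be as in Proposition~\ref{prop:simple}.

Assume (i). By that proposition, Theorem~\ref{thm:local} applies to $\cL'$, and $\Vpd(\cL)$ agrees near $I$ with a digraph model. The estimators of the two models agree near $I$. They are rational and continuous, so they agree on $\PD_m$. Each model is the image of its estimator, and (iii) follows.

Assume (ii). The tangent space of $\Vpd(\cL)$ at $I$ contains the diagonal and edge directions, so again $\Vpd(\cL)=\Vpd(\cL')$ near $I$. The unique complex critical point is rational in $S$, and Theorem~\ref{thm:local} applies. Every component of the Zariski closure of $\cM(\cL)$ contains a positive definite smooth point $K$. This is a non-degenerate critical point of $\ell_\Sigma$, so the component contributes to the ML degree. The closure is therefore irreducible and equals that of the digraph model. Both models are cut out of $\PD_m$ by polynomial equations, so they coincide.
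\end{proof}

\begin{remark}
\label{rem:minors}
The implication (i)$\Rightarrow$(iii) also holds for models defined by the vanishing of arbitrary non-principal minors of $\Sigma$. Indeed, such a minor vanishes on the matrices that are diagonal apart from the entry $ij$, unless it belongs to a couple $ij|C$. So the proofs above apply unchanged, with $\cL'$ chosen from the couples among the given minors.
\end{remark}

\section{Geometric techniques}
\label{sec:techniques}

\subsection{Critical manifolds}

A degenerate critical point usually splits into several when the data are perturbed. Rationality rules this out.

\begin{lemma}
\label{lem:poly}
Let $F$ be a positive definite quadratic form and $H\ne0$ a form of degree $d\ge3$. For at least one choice of sign, the local inverse at $0$ of $\nabla(F\pm H)$ is not rational.
\end{lemma}

\begin{proof}
Take an extremum of $H$ on $\{F=1\}$ at which $H\ne0$. For a suitable sign, a multiple $\beta_*\neq0$ of this point is a zero of $\Phi=\nabla(F\pm H)$. Suppose the local inverse is rational. Being analytic at $0$, it can be written as $\phi/\psi$ with $\psi(0)\ne0$ and $\phi(0)=0$. Evaluating the polynomial identity $\psi(\Phi(\beta))\beta=\phi(\Phi(\beta))$ at $\beta_*$ gives $\beta_*=0$.
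\end{proof}

\begin{lemma}
\label{lem:crit}
Let $Z$ be ML-rational of degree at most $\delta$, and let $(K,S)\in\cX(Z)$.
\begin{enumerate}
\item[(i)] An affine function whose restriction to $Z$ vanishes to order at least three at $K$ vanishes on $Z$.
\item[(ii)] The critical points of $\ell_S|_Z$ near $K$ form a manifold $Z_S$ with tangent space $\ker Q$ at $K$.
\item[(iii)] $Z_S$ is ML-rational of degree at most $\delta$.
\item[(iv)] Suppose $S$ ranges over a manifold $Y$, the critical point $K$ depends continuously on $S$, and $Q$ has constant corank. Then $Z_S\subseteq K+(T_SY)^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the quadratic term of $\ell_\Sigma|_Z$ at $K$, and let $A$ be a small symmetric matrix. We ignore additive constants.

(i) Suppose the restriction of the affine function $h$ has a leading form $H$ of degree $d\ge3$. The function $\ell_\Sigma\pm\tau^{2-d}h+\tau\langle A,\cdot\rangle$ equals $\ell_{S'}$, where $S'$ is an invertible affine function of $A$. Scale local coordinates on $Z$ by $\tau$ and divide by $\tau^2$. As $\tau\to0$, the function converges with its derivatives to $F\pm H+\langle A,\cdot\rangle$. The limit has a non-degenerate critical point $\beta(A)$ near $0$. It is the limit of $(K_\tau-K)/\tau$ for critical points $K_\tau$ of $\ell_{S'}$. By Lemma~\ref{lem:limit}, $\beta(A)$ is rational for both signs. This contradicts Lemma~\ref{lem:poly}.

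(ii) By the splitting lemma there are analytic coordinates $(\beta,\eta)$, with $\beta\in\ker Q$, in which $\ell_S=q(\eta)+h(\beta)$. Here $q$ is a non-degenerate quadratic form and $h$ has order at least three. We must show that $h=0$. Otherwise let $H$ be its leading form, of degree $d$, and consider
\[
\ell_S\pm\tau^{d-2}\ell_\Sigma+\tau^{d-1}\langle A,\cdot\rangle .
\]
This is a multiple of some $\ell_{S'}$. Scale $\beta$ by $\tau$ and $\eta$ by $\tau^{d/2}$, and divide by $\tau^d$. The limit is $q(\eta)+H(\beta)\pm F(\beta)+\langle A,\beta\rangle$, and we conclude as in (i).

(iii) For $\xi$ near $\Sigma$, the function $\ell_\xi$ has a non-degenerate critical point on $Z_S$. By the implicit function theorem it is the limit, as $\varepsilon\to0$, of critical points of $\ell_S+\varepsilon\ell_\xi=(1+\varepsilon)\ell_{(S+\varepsilon\xi)/(1+\varepsilon)}$ on $Z$. Apply Lemma~\ref{lem:limit}.

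(iv) Solving $\partial_\eta\ell_S=0$ for $\eta$ gives an analytic family $K(\beta,S)$ that contains all nearby critical points. By (ii) and the constancy of the corank, $K(\beta,S)$ is critical for all small $\beta$ when $S\in Y$. The critical value is a function on $Y$, and its differential is $\langle K(\beta,S),dS\rangle$ for every $\beta$.
\end{proof}

If $Z$ is open in a cone, then $\langle K,S\rangle=m$ at every critical point. In that case the determinant is constant on $Z_S$.

\subsection{Convex sets}

Call a linear function \emph{coercive} on a closed convex set if its sublevel sets there are compact.

\begin{lemma}
\label{lem:convex}
Let $Z$ be ML-rational of degree at most $\delta$ and of positive dimension. Suppose that $Z$ is a hypersurface through $K$ in an affine space $K+\Pi$, and that the determinant is constant on $Z$. Put
\[
\Gamma=\{K'\in(K+\Pi)\cap\PD_m : \det K'\ge\det K\}.
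\]
Then $\Pi$ contains a non-zero positive semidefinite matrix. Moreover, on the open set of coercive linear functions $\xi$, the minimizer of $\xi$ over $\Gamma$ is rational in $\xi$ of degree at most $\delta$.
\end{lemma}

\begin{proof}
The Hessian of $\log\det$ is negative definite. So $\Gamma$ is a closed convex set, its boundary in $K+\Pi$ is an analytic hypersurface with definite second fundamental form, and $Z$ is open in this boundary. The coercive $\xi$ that are not constant on $\Gamma$ form a connected open set, on which the minimizer $K(\xi)$ is analytic. For $\xi$ near $\Sigma$, the minimizer is a critical point of $\ell_\xi$ on $Z$. Hence $\psi(\xi)K(\xi)=\phi(\xi)$ throughout.

If $\Gamma$ were compact, then for generic $\xi$ the function $t\mapsto K(t\xi)$ would be rational on $\RR\setminus\{0\}$ and constant for $t>0$. The minimizer of $\xi$ would then be its maximizer, which is absurd. So $\Gamma$ contains a ray, whose direction is positive semidefinite.
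\end{proof}

\section{Degenerate critical points}
\label{sec:degenerate}

We prove Theorem~\ref{thm:local} by induction on $m$ and, for fixed $m$, on the number of edges. Let $\cL$ be simple. Let $U$ be a small ML-rational neighborhood of $I$ in $\cM(\cL)$, taken to be a box in the diagonal and edge entries. Put $\cX=\cX(U)$. The critical manifolds in $U$ are denoted by $Z_S$. All these objects are compatible with sign changes and small rescalings of the variables.

The \emph{residual} of $i$ given $C$ under $\Sigma$ is the vector $a\in e_i+\RR^C$ with $(\Sigma a)_C=0$. For a couple $c=ij|C$ we always write $a$ and $b$ for the residuals of $i$ and $j$ given $C$. The couple says that $\Sigma(a,b)=0$. It follows that $(T_KU)^\perp$ has the basis
\[
N_c=\Sigma a\odot\Sigma b,\qquad c\in\cL .
\]

\subsection{Isolated variables}

For $R\subseteq[m]$ let $\cL_R$ consist of the couples $ij|(C\cap R)$ with $ij|C\in\cL$ and $ij\subseteq R$. This relation is simple, and $K_R\oplus I\in\cM(\cL)$ if and only if $K_R\in\cM(\cL_R)$. By sign symmetry, block-diagonal data near $I$ have block-diagonal critical points. So $\cM(\cL_R)$ is ML-rational near $I$, by Lemma~\ref{lem:limit}. We embed its manifold of critical pairs $\cX_R$ in $\cX$ by adding identity blocks.

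At a point of $\cX_R$, sign symmetry splits $Q$ into the form $Q_R$ of the smaller model, a positive definite form on the block outside $R$, and one form $Q_k$ for each $k\notin R$. The form $Q_k$ lives on the tangent vectors $w\odot e_k$, where $w$ ranges over
\[
E_k=\{w\in\RR^R : \Sigma(b,w)=0\text{ for all } kj|C\in\cL\text{ with } j\in R\}.
\]
It depends only on $\cL_{Rk}$. If $S-\Sigma=N=\sum_c\lambda_cN_c$, where $c=ij|C$ ranges over the couples with $ij\subseteq R$, then
\begin{equation}
\label{eq:row}
Q_k(w)=\Sigma(w,w)+B_N(w),\qquad B_N(w)=2\sum_{c:\,k\notin C}\lambda_c\,\Sigma(a,w)\Sigma(b,w).
\end{equation}
To see this, consider a curve in $\cM(\cL_{Rk})$ with blocks $\gamma w+O(\gamma^3)$ and $K_R+\gamma^2W+O(\gamma^4)$. Then $B_N(w)=\langle N,W\rangle$. The couple $c$ imposes $\langle N_c,W\rangle=0$ if $k\in C$, and $\langle N_c,W-ww^T\rangle=0$ otherwise.

\begin{lemma}
\label{lem:rankone}
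Let $k\notin R$, and let $\cH\subset\cX_R$ be an analytic hypersurface on which $Q_k$ is degenerate and $Q_R$ is not. After shrinking $\cH$, there is a set $P\subseteq R$ such that $\pi(\cH)$ is open in $\{\det S_P=0\}$, all proper principal minors of $S_P$ are non-zero on $\cH$, and $\ker Q_k=\ker S_P\subseteq\RR^P$.
\end{lemma}

The condition on minors implies that $\ker S_P$ is spanned by a vector with support $P$.

\begin{proof}
We may assume that $[m]=Rk$. Shrink $\cH$ so that $Q_k$ has constant corank on it and is non-degenerate at nearby points outside it. Then $Y=\pi(\cH)$ is a hypersurface of symmetric $R\times R$ matrices. Fix a point of $\cH$ and let $W$ span $(T_SY)^\perp$. Since $Y$ is invariant under small rescalings,
\begin{equation}
\label{eq:torus}
(WS)_{vv}=0\qquad\text{for all } v\in R.
\end{equation}

Apply Lemma~\ref{lem:crit}(iv), letting $S_R$ vary in $Y$ and $S_{kk}$ vary freely. It shows that the points of $Z_S$ have the form $K+sW+w\odot e_k$ with $w\in\RR^R$. The manifold $Z_S$ is a graph over $\ker Q_k$ and is invariant under $w\mapsto-w$. So a linear function of $w$ that vanishes on $\ker Q_k$ vanishes on $Z_S$ to order three. By Lemma~\ref{lem:crit}(iii) and (i), it vanishes on $Z_S$. Thus $Z_S$ is a hypersurface in the space of pairs $(s,w)\in\RR\times\ker Q_k$, and Lemma~\ref{lem:convex} applies.

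A positive semidefinite matrix $sW+w\odot e_k$ has $w=0$, so we may take $W$ positive semidefinite. Choose for the moment a basis of $\RR^R$ in which $K_R=I$. Let $D(s)=\det(I+sW)$, and let $A_s$ be the restriction of the form $(I+sW)^{-1}$ to $\ker Q_k$. Then
\[
\Gamma=\{(s,w) : s\ge0,\ A_s(w)\le1-1/D(s)\}.
\]
Let $\xi\ne0$ be a linear function on $\ker Q_k$. The image of $\Gamma$ under $(s,w)\mapsto(s,\xi(w))$ is given by $\xi(w)^2\le\chi(s)$, where
\[
\chi(s)=\big(1-1/D(s)\big)A_s^{-1}(\xi).
\]
The function $\chi$ is rational and increasing, with $\chi(0)=0$, $\chi'(0)=|\xi|^2\tr W$, and $\chi(s)=O(s)$ at infinity.

So $s-x\,\xi(w)$ is coercive on $\Gamma$ for every real $x$. The coordinate $s$ of its minimizer is an even rational function of $x$, and for $x\ne0$ it satisfies $x^2=4\chi(s)/\chi'(s)^2$. Thus $4\chi/\chi'^2$ has a rational inverse and is a M\"obius transformation. It fixes $0$ and $\infty$, so it is a multiple of $s$. Solving this differential equation shows that $\chi$ is linear.

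As $\xi$ was arbitrary, $A_s(n)=(1-1/D(s))/(s\tr W)$ for every unit vector $n\in\ker Q_k$. Therefore
\[
\det\big(I+s(W-\tr(W)nn^T)\big)=D(s)\big(1-s\tr(W)A_s(n)\big)=1
\]
for all $s>0$. A symmetric nilpotent matrix is zero, so $W=\tr(W)nn^T$. In particular $\ker Q_k=\spn(n)$.

Return to the standard basis and shrink $\cH$ so that the support $P$ of $n$ is constant. Equation \eqref{eq:torus} reads $n_v(Sn)_v=0$, so $S_Pn=0$. Hence $Y$ lies in the irreducible hypersurface $\det S_P=0$, and the remaining claims hold at its generic points.
\end{proof}

\subsection{Reconnecting the isolated variables}
\label{subsec:reconnect}

The next step shows that this structure persists when the isolated variables become correlated with the others. Let $J=[m]\setminus R$ be non-empty. Suppose that $Q_R$ is non-degenerate on $\cH\subset\cX_R$, and that the conclusion of Lemma~\ref{lem:rankone} holds with the same $P$ for every $k\in J$. Fix $x_0\in\cH$ and $p\in P$, and put $P_0=P\setminus p$. Let $n$ and $u_k$ be the residuals of $p$ and of $k\in J$ given $P_0$, taken under $S$. Define
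\[
f=S(n,n),\qquad g_k=S(n,u_k),\qquad g=(g_k)_{k\in J}.
\]
Let $y$ list the entries of $S$ other than $S_{pp}$ and $S_{pk}$, $k\in J$. Then $(g,f,y)$ are birational coordinates on the symmetric matrices, and $f=0$ means $S_Pn=0$. Identifying linear forms with symmetric matrices, we have
\[
df=nn^T,\qquad 2\,dg_k=n\odot u_k .
\]

\begin{lemma}
\label{lem:persist}
Near $x_0$ in $\cX$, the quotient $g/f$ is analytic and $(g/f,f,y)$ are coordinates. At each point with $f=0$, the manifold $Z_S$ is locally a level set of the determinant in
\[
K+\spn\big(nn^T,\ n\odot u_k : k\in J\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Coordinates.} Put $\beta_k=K_{pk}$ for $k\in J$. At $x_0$, the kernel of $Q$ is spanned by the matrices $n\odot e_k$, and the image of $d\pi$ is $\{dg=0\}$. Hence $(\beta,f,y)$ are coordinates on $\cX$, and $g=G(\beta,f,y)$ for an analytic map $G$. The matrix $\partial_\beta G$ has the same corank as $Q$. It is symmetric, because the form $\langle K,dS\rangle=d(\ell_S(K))$ is closed on $\cX$ and restricts to $2\beta\cdot dg$ when $f$ and $y$ are fixed.

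Write $y=(r,z)$, where $r$ collects the off-diagonal entries with an index in $J$, and put $t=(\beta,r)$. The locus $t=0$ is the fixed set of the sign changes in $J$. It is $\cX_R$ up to rescaling, and $G=0$ there. By the hypothesis on $\cH$, also $dG=0$ where $t=0$ and $f=0$.

We claim that
\begin{equation}
\label{eq:minusI}
\partial_f\partial_\beta G(x_0)=-I .
\end{equation}
The matrix is diagonal by sign symmetry. Write $x_0=(K,\Sigma+N)$ and move to $(K,\Sigma+(1-\varepsilon)N)$. There $f\sim\varepsilon\Sigma(n,n)$, and the vector $n(x_0)$ is an eigenvector of $Q_k$ relative to $\Sigma$ with the simple eigenvalue $\varepsilon$. A perturbation $S_{pk}=g_k$ adds $2g_kw_p$ to $Q_k(w)$. To first order it produces $\beta_k=w_p\sim-g_k/(\varepsilon\Sigma(n,n))$. This gives \eqref{eq:minusI}.

We shall prove that $G(\beta,0,y)$ vanishes identically. Suppose not, and let $G_d(t,z)$ be its lowest homogeneous part in $t$. Its degree satisfies $d\ge2$.

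\smallskip
\emph{Step 2: The branches of the degenerate locus.} Put $t=\tau t_0$ with $(t_0,z)$ generic and $\tau\downarrow0$. By \eqref{eq:minusI}, each eigenvalue of $\partial_\beta G$ is strictly decreasing in $f$ and has one zero, of size $O(\tau^{d-1})$. By Weierstrass preparation and Puiseux's theorem with parameters (see \cite{pr}), the distinct zeros $f_j$ are analytic in $(\tau^{1/q},t_0,z)$ for some $q$ and have constant multiplicities. Let $\nu\ge d-1$ be the order of $f_j$ in $\tau$, with $\nu=\infty$ if $f_j=0$. Genericity gives
\begin{equation}
\label{eq:euler}
\partial_zf_j=O(\tau^\nu),\qquad |t\cdot\partial_tf_j|\asymp\tau^\nu .
\end{equation}
Since $G=G(\beta,0,y)+f\cdot O(|t|)$, on the branch $f=f_j$ we have
\[
\partial_zG=O(\tau^d),\qquad \partial_tG=O(\tau^{d-1}),\qquad \partial_fG=O(\tau).
\]

Let $V_j\subseteq\RR^J$ be the kernel of $\partial_\beta G$ on this branch. By \eqref{eq:minusI}, the $V_j$ are nearly orthogonal and their dimensions add up to $|J|$. The manifolds $Z_S$ consist of degenerate critical points, so they stay in the branch. Hence $\pi$ has constant rank on the branch, and its image $Y$ has codimension $\dim V_j+1$. By Lemma~\ref{lem:crit}, $Z_S$ is an ML-rational hypersurface in $K+\Pi$, where $\Pi=(T_SY)^\perp$. So Lemma~\ref{lem:convex} applies, with a degree bound independent of $\tau$.

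By the chain rule, $\Pi$ consists of the matrices $A=2\alpha\cdot dg+\sigma\,df+\eta\cdot dy$ that satisfy
\begin{equation}
\label{eq:conormal}
2\alpha\cdot\partial_\beta G+s\,\partial_\beta f_j=0,\qquad \eta=-2\alpha\cdot\partial_yG-s\,\partial_yf_j,
\end{equation}
where $s=\sigma+2\alpha\cdot\partial_fG$. Note that $A_{pp}=\sigma$ and $A_{pk}=\alpha_k$.

The vectors $h_v=e_v-n_ve_p$, $v\ne p$, form a basis of the hyperplane $n^\perp$, and $h_k=e_k$ for $k\in J$. The quadratic forms $df$ and $dg_k$ vanish on $n^\perp$. So the off-diagonal entries $A(h_k,h_v)$ with $k\in J$ are the components of $\eta_r/2$. All other entries $A(h_v,h_{v'})$, including the diagonal ones, are bounded linear combinations of the components of $\eta_z$.

The elements of $\Pi$ with $s=0$ are parametrized by $\alpha\in V_j$, and we denote them by $T_\alpha$. They annihilate the whole image of $d\pi$, so they form the tangent space of $Z_S$. Thus $\langle T_\alpha,\Sigma\rangle=0$, and no non-zero $T_\alpha$ is semidefinite.

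\smallskip
\emph{Step 3: Every branch has $\nu\ge2d$.} By Lemma~\ref{lem:convex}, $\Pi$ contains a positive semidefinite matrix $W$, which we scale so that $s=\pm1$. Put $\rho=\tau^{\min(\nu,2d)}$. The inequalities $W_{pk}^2\le W_{pp}W_{kk}$ give
\[
|\alpha|^2=O\big((1+\tau|\alpha|)(\tau^d|\alpha|+\tau^\nu)\big).
\]
Hence $\alpha=O(\sqrt\rho)$, $s=1$, and $W_{pp}\to1$. The diagonal entries $W(h_v,h_v)$ are now $O(\rho)$. By semidefiniteness so are the off-diagonal ones, and therefore $\eta_r=O(\rho)$. From \eqref{eq:conormal} we obtain $\partial_tf_j=O(\rho+\tau^{d-1}\sqrt\rho)$. With \eqref{eq:euler} this yields
\[
\tau^\nu=O(\tau\rho+\tau^d\sqrt\rho),
\]
which is impossible if $\nu<2d$. Thus $\rho=\tau^{2d}$, and
\begin{equation}
\label{eq:W}
W(h_v,h_{v'})=O(\tau^{2d}),\qquad W(e_p,h_v)=O(\tau^d).
\end{equation}

\smallskip
\emph{Step 4: A contradiction.} By Step 3, all eigenvalues of $\partial_\beta G(\beta,0,y)$ are $O(\tau^{2d})$. So $\partial_\beta G_d=0$, and hence $\partial_rG_d(t_0,z)\ne0$. Pass to a sequence $\tau\to0$ along which the spaces $V_j$ converge. Their limits span $\RR^J$. Choose a branch whose limit $V$ contains an $\alpha$ with $\alpha\cdot\partial_rG_d\ne0$.

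Put $\varepsilon=\tau^{d-1}$. Write the points of $K+\Pi$ as $K+\varepsilon^{-1}T_\alpha+\varepsilon^{-2}\lambda W$, and express them in the basis consisting of $\varepsilon e_p$ and the $h_v$. By \eqref{eq:conormal} and \eqref{eq:W}, the coefficients of this affine function of $(\lambda,\alpha)$ converge to those of
\begin{equation}
\label{eq:limit}
\begin{pmatrix}\lambda&\alpha^T\\ \alpha&K_0+\Theta(\alpha)\end{pmatrix},\qquad \lambda\in\RR,\ \alpha\in V.
\end{equation}
Here $\alpha$ is padded with zeros, $K_0$ is positive definite, and $\Theta$ is linear with zero diagonal. By the choice of the branch, there is an off-diagonal position $(k,v)$, $k\in J$, with $\Theta_{kv}\neq0$. The matrix $K_0$ vanishes at this position.

Let $\xi_0$ be the upper left entry of the rescaled matrix and $\xi_1$ its entry $(k,v)$. Consider them on the convex set $\Gamma$ of Lemma~\ref{lem:convex}, and put $M=|\lambda|+|\alpha|$. We have $\xi_0=\lambda+o(1)(1+M)$, and the other diagonal entries are at most $O(1)+o(1)M$. The $2\times2$ minors through $\xi_0$ then give $M=O(1+\xi_0)$. The minor at $(k,v)$ gives
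\[
|\xi_1|\le c_1+o(1)\,\xi_0\qquad\text{uniformly on }\Gamma,
\]
for a constant $c_1$.

So for $x$ in any bounded interval and $\tau$ small, $\xi_0+x\xi_1$ is coercive and its minimum $\mu_\tau(x)$ over $\Gamma$ is at least $-c_1|x|$. Evaluating at $K$ shows that $\mu_\tau(x)\le o(1)$. The functions $\mu_\tau$ are concave and, by Lemma~\ref{lem:convex}, rational of bounded degree. A subsequence converges to a concave rational function $\mu$ on $\RR$ with $-c_1|x|\le\mu(x)\le0$. A rational function of at most linear growth has the same slope at $+\infty$ and $-\infty$. Being concave, $\mu$ is affine, and so $\mu=0$.

On the other hand, take a small $\alpha\in V$ with $\Theta_{kv}(\alpha)<0$, and let $\lambda=c_2|\alpha|^2$ for a large fixed $c_2$. Then \eqref{eq:limit} is positive definite. The corresponding points of $K+\Pi$ have determinant of order $\varepsilon^{-2}$, so they lie in $\Gamma$. Hence $\mu(1)\le c_2|\alpha|^2+\Theta_{kv}(\alpha)<0$, a contradiction.

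\smallskip
\emph{Step 5: Conclusion.} We have shown that $f$ divides $G$. By \eqref{eq:minusI}, $(g/f,f,y)$ are coordinates. The degenerate locus is $\{f=0\}$, the corank there is $|J|$, and its image is $\{f=g=0\}$. The description of $Z_S$ follows from Lemma~\ref{lem:crit}(ii) and (iv).
\end{proof}

\subsection{Admissible regressions}

For vectors $n,u$ with $\Sigma(n,u)=0$, consider the parabola
\begin{equation}
\label{eq:parabola}
K(\gamma)=K+\gamma\,n\odot u+\gamma^2\,\Sigma(u,u)\,nn^T .
\end{equation}
It has constant determinant, and its inverse is the pullback of $\Sigma$ under the map $x\mapsto x-\gamma\Sigma(u,x)n$.

Suppose that it satisfies the couple $ij|C$ for small $\gamma$. Use $\Sigma$ as inner product and write $a_u=\Sigma(a,u)$, and so on. Let $\bar n$ and $\bar u$ be the orthogonal projections of $n$ and $u$ onto $\RR^C$. Up to $O(\gamma^3)$, the conditional covariance of $X_i$ and $X_j$ given $X_C$ is
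\[
-\gamma(a_ub_n+a_nb_u)+\gamma^2a_ub_u|n|^2-\gamma^2\,\Sigma(a_u\bar n+a_n\bar u,\ b_u\bar n+b_n\bar u).
\]
Therefore
\begin{equation}
\label{eq:couple}
a_ub_n+a_nb_u=0,\qquad a_ub_u\,|n-\bar n|^2=a_nb_n\,|\bar u|^2 .
\end{equation}
Multiplying the second equation by $a_ub_u$ gives $(a_ub_u)^2|n-\bar n|^2=-(a_ub_n)^2|\bar u|^2$. So
\begin{equation}
\label{eq:either}
n\in\RR^C\quad\text{or}\quad a_ub_u=0 .
\end{equation}

\begin{definition}
Let $k\notin P$, and let $u$ be the residual of $k$ given $P$ under $\Sigma$. The pair $(k,P)$ is \emph{admissible} if, for each couple $ij|C\in\cL$, one of the following holds throughout $U$:
\begin{enumerate}
\item[(a)] $P\subseteq C$;
\item[(b)] $\Sigma(a,u)=\Sigma(b,u)=0$;
\item[(c)] a fixed one of the vectors $\Sigma a$, $\Sigma b$ vanishes on $Pk$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:admissible}
In the setting of Section~\ref{subsec:reconnect}, $(k,P)$ is admissible for every $k\in J$.
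\end{lemma}

\begin{proof}
We work on the connected hypersurface $\{f=0\}$ near $x_0$ in $\cX$. Define $u\in u_k+\spn(n)$ by $\Sigma(n,u)=0$. Since $f=g=0$, we have $(Su)_P=0$. By Lemma~\ref{lem:persist}, the parabola \eqref{eq:parabola} lies in $U$ for small $\gamma$.

Consider a couple $c$ with $P\not\subseteq C$. As $n$ has support $P$, \eqref{eq:either} and analyticity allow us to assume that $a_u\equiv0$. If $b_u\equiv0$, we have (b). Otherwise $a_n\equiv0$ by \eqref{eq:couple}, and we claim that $\zeta=(\Sigma a)_P$ vanishes.

Since $N_c(n,n)=0$, the direction $(0,N_c)$ is tangent to $\{f=0\}$. Let $\dot u\in\RR^P$ be the derivative of $u$ in this direction. Differentiating $(Su)_P=0$ and $a_u=0$ gives
\[
S_P\,\dot u=-b_u\,\zeta,\qquad \zeta^T\dot u=0 .
\]
Because $S_Pn=0$ and $\zeta^Tn=0$, we may subtract a multiple of $n$ and assume that $\dot u\in\RR^{P_0}$. It follows that
\begin{equation}
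\label{eq:isotropic}
\zeta_{P_0}^T\,S_{P_0}^{-1}\,\zeta_{P_0}=0 .
\end{equation}

The matrix $S_{P_0}$ may be indefinite near $x_0$. However, $K$ is a continuous rational function of the coordinates $(g/f,f,y)$. By Lemma~\ref{lem:limit}, $\zeta$ is a real rational function of $(g/f,y)$ on $\{f=0\}$. So \eqref{eq:isotropic} is an identity of rational functions. The entries of $S_{P_0}$ are among the variables $y$. On the open set where $S_{P_0}$ is positive definite, the identity forces $\zeta_{P_0}=0$. Hence $\zeta_{P_0}\equiv0$, and $\zeta^Tn=0$ gives $\zeta\equiv0$. Together with $a_u=0$, this is (c).

In each of the three cases $(N_cu)_P=0$. Thus $(\Sigma u)_P=(Su)_P=0$, and $u$ is indeed the residual of $k$ given $P$ under $\Sigma$. Finally, $df\neq0$ in the direction $(0,S-\Sigma)$, so $\{f=0\}$ projects onto an open subset of $U$. The identities extend to $U$ by analyticity.
\end{proof}

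\begin{lemma}
\label{lem:flow}
Let $(k,P)$ be admissible, with residual $u$, and let $n\in\RR^P$.
\begin{enumerate}
\item[(i)] For every $K\in U$, the parabola \eqref{eq:parabola} lies in $U$ for small $\gamma$. In particular, $P$ consists of neighbors of $k$.
\item[(ii)] If $(K,S)\in\cX$ and $S_Pn=0$, then $n\odot u\in\ker Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(N_cu)_P=0$ for all $c$, the vector field $n\odot u$ is tangent to $U$. The residual at $K(\gamma)$ is $u+\gamma\Sigma(u,u)n$, so the parabolas are its integral curves. At $I$ the field equals $n\odot e_k$, which proves the rest of (i).

In (ii) we have $(Su)_P=0$, so $Sn$ vanishes on $Pk$. Hence the derivative of $\ell_S$ along the field is zero at every point of $U$. Differentiating this identity at the critical point $K$ gives the claim.
\end{proof}

We now remove the assumption that $Q_R$ is non-degenerate. Fix $k$ and let $R=[m]\setminus k$. By induction, $\cM(\cL_R)$ agrees near $I$ with the model of an acyclic digraph. In what follows, $K_R$ is confined to a small box around $I$ in the coordinates $(\theta,\omega)$ of this digraph.

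\begin{proposition}
\label{prop:key}
Let $\cH\subset\cX_R$ be an analytic hypersurface on which $Q_k$ is degenerate. At every point of a dense open subset of $\cH$, the kernel of $Q_k$ is spanned by a vector $n$ whose support $P$ satisfies $S_Pn=0$ and makes $(k,P)$ admissible.
\end{proposition}

\begin{proof}
It suffices to find one such open subset in a connected $\cH$. If $Q_R$ is not identically degenerate on $\cH$, apply Lemmas~\ref{lem:rankone} and~\ref{lem:admissible} with $J=\{k\}$. Assume that it is.

By \eqref{eq:dag}, the critical equations are $(Su_v)_{\pa(v)}=0$ and $S(u_v,u_v)=\omega_v$. So $\theta$, $\omega$ and the entries $S_{ij}$ for non-adjacent $i,j$ are coordinates on $\cX_R$. The kernel of $Q_R$ consists of the variations of the $\theta_v$ that lie in $\ker S_{\pa(v)}$.

Let $v_0$ be the first vertex, in a topological order, with $\det S_{\pa(v_0)}\equiv0$ on $\cH$. Let $A$ be the set of its predecessors. This determinant depends only on the coordinates of $\cX_A$. After shrinking, $\cH$ is therefore open in a connected product
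\[
\widetilde\cH=\cH_A\times\{\text{all remaining coordinates}\},
\]
where $\cH_A\subset\cX_A$ is a hypersurface on which $Q_A$ is non-degenerate. By analyticity, $Q_k$ is degenerate on $\widetilde\cH$.

For $J'\subseteq R\setminus A$ put $\cH(J')=\widetilde\cH\cap\cX_{R\setminus J'}$. This is obtained by setting the coordinates that involve $J'$ to their values at $(I,I)$. It is a connected hypersurface in $\cX_{R\setminus J'}$. Start with $J'=\emptyset$. As long as some $v\in R\setminus J'$ has $\det S_{\pa(v)\setminus J'}\equiv0$ on $\cH(J')$, add $v$ to $J'$. No vertex of $A$ is ever added.

When the process stops, $Q_{R\setminus J'}$ is generically non-degenerate on $\cH(J')$, while $Q_v$ is degenerate there for every $v\in J=J'k$. Apply Lemma~\ref{lem:rankone} to each $v\in J$ in turn. The set $P$ is determined by the hypersurface $\pi(\cH(J'))$, so it is always $\pa(v_0)$. By Lemma~\ref{lem:admissible}, $(k,P)$ is admissible.

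At the points just found, $Q_k$ has corank one and the proper principal minors of $S_P$ are non-zero. The same then holds on a dense open subset of $\widetilde\cH$. There $\ker Q_k=\ker S_P$, by Lemma~\ref{lem:flow}(ii).
\end{proof}

\section{Recovering the digraph}
\label{sec:digraph}

\subsection{The parents of a vertex}

We keep $k$ and $R=[m]\setminus k$. Let $(K,\Sigma+N)\in\cX_R$, and let $\mu\ne0$ be an eigenvalue of $B_N$ relative to $\Sigma$ on $E_k$. By \eqref{eq:row}, its eigenspace is the kernel of $Q_k$ at $(K,\Sigma-N/\mu)$. On a dense open set of pairs $(K,N)$ the eigenvalues are analytic, and these points sweep out hypersurfaces.

By Proposition~\ref{prop:key}, the following holds for a dense set of pairs $(K,N)$. Each non-zero eigenvalue $\mu$ is simple, the support $P$ of its eigenvector $n$ makes $(k,P)$ admissible, and
\begin{equation}
\label{eq:eigen}
N_P\,n=\mu\,\Sigma_P\,n .
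\end{equation}
Let $\cP_k$ be the collection of supports that occur.

\begin{lemma}
\label{lem:chain}
The collection $\cP_k$ is totally ordered by inclusion.
\end{lemma}

\begin{proof}
Let $P,P'\in\cP_k$ with $P'\not\subseteq P$. Fix $(K,N)$ and an eigenvector $n$ with support $P$. Let $\Pi$ and $\Pi'$ now denote the $\Sigma$-orthogonal projections onto $\RR^P$ and $\RR^{P'}$. Equation \eqref{eq:eigen} says that
\[
\mu\,n=\sum_c\lambda_c\,(b_n\,\Pi a+a_n\,\Pi b).
\]
Only couples with $\Pi a\ne0$ and $\Pi b\ne0$ contribute. We show that for such a couple $ij|C$, both projections lie in $\RR^{P\cap P'}$. This gives $P\subseteq P'$.

For $(k,P)$, the couple must be of type (b). By Lemma~\ref{lem:flow}, \eqref{eq:couple} holds for every vector of $\RR^P$ in place of $n$. So $\bar u=0$ near $K$, and hence on $U$. Thus $u$ is orthogonal to $\RR^{ijC}$ throughout $U$. It follows that $k\notin ijC$. It also follows that $C$ contains no neighbor $v\notin P$ of $k$, as one sees by perturbing the entry $kv$ of $I$. Since $P'\not\subseteq P$, the couple is not of type (a) for $(k,P')$.

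Let $x$ be a small vector in $\RR^P$ or in $\RR^{P'}$. By Lemma~\ref{lem:flow}, replacing the isolated variable $X_k$ by $X_k+x^TX$ keeps the distribution in the model. This does not change $a$ or $b$. The covariance of $a^TX$ with the new variable is $\Sigma(a,x)$, which is non-zero for some $x\in\RR^P$. The same holds for $b$. So the couple is not of type (c) for $(k,P')$ either, and it is of type (b) for both pairs.

After the replacement, the residual of $k$ given $P'$ is $e_k-\Pi'x$. So (b) gives $\Sigma(a,x-\Pi'x)=0$ for all $x\in\RR^P$. This says that $\Pi'a$ is the projection of $a$ onto $\RR^{P\cup P'}$. By symmetry, so is $\Pi a$. Hence $\Pi a=\Pi'a\in\RR^{P\cap P'}$, and likewise for $b$.
\end{proof}

\subsection{The induction step}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose first that every $\cP_k$ is empty, so that all forms $B_N$ vanish. At $K=I$, the space $E_k$ is spanned by the $e_v$ with $v$ a neighbor of $k$. By \eqref{eq:row}, for each couple $ij|C$ the set $D=[m]\setminus ijC$ contains no common neighbor of $i$ and $j$. The couple says that
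\[
K_{ij}=K_{i,D}\,K_D^{-1}K_{D,j}.
\]
On $U$, the entries at non-edges vanish to order two at $I$. So $K_{ij}$ vanishes to order three, and by Lemma~\ref{lem:crit}(i) it vanishes on $U$. Thus $U$ is open in an undirected graphical model.

The identity $\psi(S)K=\phi(S)$ extends to the irreducible variety of complex critical pairs of this model, so the model has ML degree one. By \cite{su,admv} its graph is chordal. The model of a chordal graph is that of an acyclic digraph \cite{lauritzen}.

Now suppose that some $\cP_k$ is non-empty, and let $P$ be its largest member. Let $E^0$ consist of the $w\in E_k$ that are $\Sigma$-orthogonal to $\RR^P$. For a dense set of $(K,N)$, such a $w$ is orthogonal to every eigenvector with non-zero eigenvalue, so $B_N(w)=0$. By continuity this holds for $N=N_c$. Thus, for all $\Sigma\in\Vpd(\cL_R)$ near $I$,
\begin{equation}
\label{eq:null}
\Sigma(a,w)\,\Sigma(b,w)=0\qquad\text{whenever } w\in E^0,\ ij|C\in\cL,\ k\notin ijC .
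\end{equation}

Form a relation $\cL^*$ from $\cL$ in two steps. Add $k$ to the conditioning set of every couple $ij|C$ with $k\notin ij$. Then add the couples $kp|\emptyset$ for $p\in P$. By Lemma~\ref{lem:flow}(i), $\cL^*$ is simple and has $|P|>0$ fewer edges than $\cL$.

\smallskip
\emph{The model of $\cL^*$ lies in that of $\cL$ near $I$.} Write $X_R=X'+\zeta X_k$, where $X'$ is independent of $X_k$ and has covariance matrix $\Omega$. The couples of $\cL^*$ with $k\notin ij$ say that $\Omega\in\Vpd(\cL_R)$. A couple $kj|C$ says that $b^T\zeta=0$, with the residual $b$ taken under $\Omega$. Together, the couples of the second kind say that $w=\Omega^{-1}\zeta$ lies in the space $E^0$ formed at $\Omega$.

Let $ij|C\in\cL$ with $k\notin ijC$. By \eqref{eq:null} we may assume that $a^T\zeta=0$. Then $a^TX=a^TX'$ is uncorrelated with $X_C$ and $X_j$, so the couple holds. The other couples of $\cL$ belong to $\cL^*$.

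\smallskip
\emph{The likelihood splits.} The variance $\omega$ of $X_k$ is not constrained by $\cL^*$. So near $I$, the set $\cM(\cL^*)$ consists of the matrices $K'+e_ke_k^T/\omega$, where $K'$ is determined by $(\Omega,\zeta)$ and varies independently of $\omega$. At these points the residual of $k$ given $P$ is $e_k$. By Lemma~\ref{lem:flow}, $U$ contains all matrices near $I$ of the form
\begin{equation}
\label{eq:product}
K=K'+\frac{uu^T}{\omega},\qquad u=e_k-\theta,\quad\theta\in\RR^P .
\end{equation}
This parametrization is an immersion at $I$ and has $\dim U$ parameters. So it covers a neighborhood of $I$ in $U$. The determinant does not depend on $\theta$, and therefore
\[
\ell_S(K)=\Big(\langle K',S\rangle+\log\det\Omega\Big)+\Big(\log\omega+\frac{S(u,u)}{\omega}\Big).
\]

For $S$ near $I$, the critical point $K$ is rational in $S$. So is the least squares solution $(\theta,\omega)$, and hence so is $K'$. The critical point on $\cM(\cL^*)$ is $K'+e_ke_k^T/S_{kk}$, which is again rational. By induction, $\cM(\cL^*)$ agrees near $I$ with the model of an acyclic digraph $\mathcal G$. Comparing tangent spaces shows that the adjacent pairs of $\mathcal G$ are the edges of $\cL^*$.

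\smallskip
\emph{The vertex $k$ can be made a source of $\mathcal G$.} Suppose that $\mathcal G$ contains $i\to l\leftarrow j$ with $i,j$ non-adjacent, and a directed path, possibly trivial, from $l$ to $k$. Then $k\notin ij$, so $\cL^*$ contains a couple $ij|C$ with $k\in C$. Give small non-zero coefficients to these two arrows and to the path, and set all others to zero. Then $X_i$ and $X_j$ are dependent given the first variable of the path that lies in $C$. Conditioning on the rest of $C$ changes nothing, which contradicts the couple.

So in the subgraph induced by $k$ and its ancestors, any two parents of a vertex are adjacent. The model of this subgraph is that of its skeleton, which is chordal. A chordal graph has a perfect numbering that starts at any prescribed vertex \cite{lauritzen}. We reorient the subgraph along a perfect numbering that starts at $k$. This preserves its model. No arrow enters the subgraph from outside, so acyclicity and the model of $\mathcal G$ are preserved too.

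Now $k$ has no parents, and $K'=\sum_{v\ne k}u_vu_v^T/\omega_v$. No $p\in P$ is a descendant of $k$, because $X_p$ and $X_k$ are uncorrelated throughout the model. Adding the arrows $p\to k$, $p\in P$, therefore gives an acyclic digraph. Its model is \eqref{eq:product}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We end with three comments. First, Theorem~\ref{thm:main} complements the census in \cite{dx}. Up to relabelling there are 101 Gaussian CI models on four variables, and 41 of the representable ones are smooth. Exactly 20 have rational MLE: the ten given by chordal graphs and the ten further digraph models listed there. The other 21 smooth models have ML degree at least two.

Second, Drton and Xiao found CI models that are smooth at the identity matrix but singular elsewhere. By the implication (ii)$\Rightarrow$(iii), this cannot happen for a model of ML degree one, whatever the number of variables.

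Finally, two questions remain open. The proofs of Lemmas~\ref{lem:rankone} and~\ref{lem:persist} use little about the model beyond smoothness at $I$ and invariance under rescaling the individual variables. Is every model with this invariance and with rational MLE the model of an acyclic digraph? Remark~\ref{rem:minors} gives a positive answer for models defined by minors. One may also weaken rationality to uniqueness of the MLE for every positive definite $S$. The chain graph models of \cite{lauritzen} have this property, and we do not know whether any other CI model does.

\end{document}
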